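\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\textup{Id}}

\begin{document}

\begin{center}
  \Large
  \textbf{On the volume density of asymptotically harmonic \\
  manifolds of negative curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\small
\noindent\textbf{Abstract:} Castillon and Sambusetti proved that a
Cartan-Hadamard manifold with curvature at most $-a^2<0$ and entropy $E$ is
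asymptotically harmonic exactly when its volume density is uniformly equivalent
to $\tau(u)\ex^{Er}$ for some positive function $\tau$. We give a short proof,
whose only estimate is a bound, by Pythagoras' theorem, on the length of one
explicit path. We then show that $\tau$ is constant by following it around a
large triangle. This was known when the derivative of the Riemann tensor is
bounded; we prove that this hypothesis always holds.
\normalsize
\vspace{5mm}

\section*{Introduction}

A Cartan-Hadamard manifold $M^{n+1}$ is {\em asymptotically harmonic} when all
its horospheres have one and the same constant mean curvature $h$. The notion
goes back to F.~Ledrappier \cite{Ledrappier}. It is modelled on that of a {\em
harmonic manifold}, where the volume density $\theta(u,r)$ in polar coordinates
does not depend on the direction $u$ (cf. \cite{Besse}).

In 2012, P.~Castillon and A.~Sambusetti showed that asymptotic harmonicity can
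also be read from the volume density. If $K_M\le-a^2<0$ and $E$ is the volume
entropy, then $M$ is asymptotically harmonic if and only if
$$
\theta(u,r)\sim\tau(u)\,\ex^{Er}\qquad(r\to\infty)
$$
uniformly on $SM$, for some positive function $\tau$ (\cite{CS}, Theorem 4.1).
They also proved that $\tau$ is constant when the derivative $DR_M$ of the
Riemann tensor is bounded (\cite{CS}, Proposition 4.3). The latter result is
close to earlier work of J.~Heber, G.~Knieper and H.~Shah \cite{HKS}, which
G.~Knieper and N.~Peyerimhoff \cite{KP} extended to manifolds without conjugate
points, assuming bounds on $R_M$ and $DR_M$. In dimension 3 no such bound is
needed, by \cite{SS}.

The difficulty in the characterization is to show that the mean curvatures of a
large sphere and of a tangent horosphere differ by an integrable function of
the radius. Two routes to this estimate are available. In \cite{CS} one first
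establishes a variant of Toponogov's theorem for ratios of lengths, applies it
to degenerating triangles to compare two tangent spheres, and lets one center
go to infinity. Alternatively, the calculus of Jacobi tensors expresses the
difference of the two shape operators as the inverse of a matrix integral,
which can then be estimated (cf. \cite{Knieper} \S2, and \cite{KP} \S3.2, where
a bound of order $1/r$ is obtained in this way).

The purpose of this note is to give a proof which needs neither triangle
comparison nor any formula or differential equation for shape operators. To
bound the Hessian of a distance function from above it is enough to exhibit a
short path, and in horospherical coordinates such a path can be written down.
In \S2 this gives the sharp estimate in a few lines ({\em Lemma
\ref{lem_path}}). In \S3 we deduce the characterization, together with the
equality $E=nh$ ({\em Theorem \ref{thm_main}}). The two deductions made there
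follow \cite{CS}; what is simplified is the estimate on which they rest.

Section 4 is a complement, not used in the characterization. There we show that
$\tau$ is always constant ({\em Theorem \ref{thm_constant}}). The symmetry of
$\theta$ replaces the determinant formula for $\tau$ and the Riccati comparison
along asymptotic geodesics used in \cite{CS}. The bound on $DR_M$ is proved
rather than assumed ({\em Proposition \ref{prop_bounded}}), which appears to be
new.

\section{Notations}

In what follows $(M,g)$ is a {\em CH-manifold}: a smooth, complete, simply
connected Riemannian manifold of dimension $n+1\ge2$ with sectional curvature
$K_M\le0$. We write $r_x=d(x,\cdot)$ and $\Delta=\tr\hess$, and we denote by
$\gamma_u$ the geodesic with initial vector $u\in SM$.

For $u\in S_xM$, let $b_u(y)=\lim_{t\to+\infty}(d(y,\gamma_u(-t))-t)$ be the
{\em Busemann function} centered at the backward endpoint of $\gamma_u$, so
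that $b_u(\gamma_u(t))=t$ and $\nabla b_u(x)=u$. Busemann functions are convex
and $C^2$, their gradient has norm one, and their gradient lines are geodesics
(cf. \cite{HI}). Their level sets are the {\em horospheres}. The horosphere
with outer normal $u$ has mean curvature $h(u)=\frac1n\Delta b_u(x)$ at $x$,
and $M$ is asymptotically harmonic when the function $h$ is constant on $SM$.
Note that $nh(\dot\gamma_u(t))=\Delta b_u(\gamma_u(t))$ is continuous in $t$.

\subsubsection*{The horospherical flow}

Let $b$ be a Busemann function and $\varphi_t$ the flow of $\nabla b$. As
$b\circ\varphi_t=b+t$, this flow sends horospheres to horospheres. If
$K_M\le-a^2$ and $v\perp\nabla b$, then
\begin{equation}\label{eq_contraction}
  |d\varphi_{-t}(v)|\le\ex^{-at}|v|\qquad\mbox{for }t\ge0 .
\end{equation}
This is classical (cf. \cite{HI}) and requires no lower curvature bound.
Indeed, $Y(t)=d\varphi_{-t}(v)$ is a normal Jacobi field, so $|Y|''\ge a^2|Y|$,
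and $|Y|$ is nonincreasing because $b$ is convex. Thus $|Y(t)|-\ex^{-at}|v|$
vanishes at $0$, is bounded on $[0,\infty)$ and is convex wherever it is
positive; hence it is never positive.

\subsubsection*{The volume density}

In polar coordinates $(u,r)\mapsto\gamma_u(r)$ about $x$, the volume form is
$\theta(u,r)\,du\,dr$. We have $\theta(u,r)\sim r^n$ as $r\to0$, and
\begin{equation}\label{eq_theta}
  \frac{\partial}{\partial r}\ln\theta(u,r)=\Delta r_x(\gamma_u(r)).
\end{equation}
The {\em entropy} is $E=\limsup_{r\to\infty}\frac1r\ln\Vol(B_x(r))$.

\section{Comparison of spheres and horospheres}

The following inequalities are those of \cite{CS}, Lemma 2.6, for an upper
curvature bound.

\begin{lem}\label{lem_path}
  Let $M$ be a CH-manifold with $K_M\le-a^2<0$, let $u\in S_xM$ and $r>0$. For
  every unit vector $v$ at $z=\gamma_u(r)$ orthogonal to $\gamma_u$,
  $$
  0\le(\hess r_x-\hess b_u)(v,v)\le\kappa(r):=\frac{2a}{\ex^{2ar}-1}.
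  $$
\end{lem}

\begin{proof}
  The function $f=r_x-b_u$ is nonnegative, since $b_u$ is $1$-Lipschitz and
  $b_u(x)=0$, and it vanishes at $z$. So $df(z)=0$ and $\hess f\ge0$ at $z$,
  which is the first inequality. Moreover, if $c$ is a unit speed curve in the
  horosphere $\{b_u=r\}$ with $\dot c(0)=v$, then
  \begin{equation}\label{eq_taylor}
    d(x,c(s))=r+f(c(s))=r+\frac{s^2}{2}\hess f(v,v)+o(s^2).
  \end{equation}
  Let $\psi:[0,r]\to[0,1]$ be smooth, with $\psi(0)=0$ and $\psi(r)=1$, and let
  $\varphi_t$ be the flow of $\nabla b_u$. The path
  $$
  \sigma(t)=\varphi_{t-r}\bigl(c(s\psi(t))\bigr),\qquad 0\le t\le r,
  $$
  joins $x$ to $c(s)$. Its velocity is the sum of the orthogonal vectors
  $\nabla b_u$ and $s\psi'(t)\,d\varphi_{t-r}(\dot c)$. By
  (\ref{eq_contraction}),
  $$
  d(x,c(s))\le\int_0^r\sqrt{1+s^2\psi'(t)^2\ex^{2a(t-r)}}\,dt
  \le r+\frac{s^2}{2}\int_0^r\psi'(t)^2\ex^{2a(t-r)}\,dt .
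  $$
  Choose $\psi(t)=\frac{1-\ex^{-2at}}{1-\ex^{-2ar}}$. Then
  $\psi'(t)\ex^{2a(t-r)}=\kappa(r)$ for all $t$, so the last integral equals
  $\kappa(r)$. Comparison with (\ref{eq_taylor}) ends the proof.
\end{proof}

\begin{rem}
  The upper bound is an equality in constant curvature $-a^2$. Bounding the
  Hessian of a distance by a competing path is the idea behind the classical
  index lemma. Here the path is built from the horospherical flow, so no
  curvature term has to be computed.
\end{rem}

\begin{cor}\label{cor_main}
  Let $M$ be a CH-manifold with $K_M\le-a^2<0$, and set
  $\varepsilon(r)=-n\ln(1-\ex^{-2ar})$. For all $u\in SM$ and $r,\ell>0$,
  \begin{equation}\label{eq_main}
    0\le\ln\frac{\theta(u,r+\ell)}{\theta(u,r)}
    -n\int_r^{r+\ell}h(\dot\gamma_u(t))\,dt\le\varepsilon(r).
  \end{equation}
\end{cor}

\begin{proof}
  Both Hessians in Lemma \ref{lem_path} vanish in the direction $\dot\gamma_u$.
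  Taking the trace and using (\ref{eq_theta}), we get
  $0\le\partial_t\ln\theta(u,t)-nh(\dot\gamma_u(t))\le n\kappa(t)$. Integrate
  over $[r,r+\ell]$, and note that $n\int_r^\infty\kappa=\varepsilon(r)$.
\end{proof}

\section{Asymptotic behaviour of the volume density}

\begin{thm}[Castillon-Sambusetti]\label{thm_main}
  For a CH-manifold $M$ with $K_M\le-a^2<0$ and entropy $E$, the following are
  equivalent:
  \begin{enumerate}
    \item $M$ is asymptotically harmonic;
    \item there is a function $\tau:SM\to(0,\infty)$ such that
      $\frac{\theta(u,r)}{\tau(u)\ex^{Er}}\to1$ as $r\to\infty$, uniformly in
      $u\in SM$.
  \end{enumerate}
\end{thm}

The two implications are the two propositions below. Both come from
(\ref{eq_main}): the first by letting $\ell\to\infty$, the second by letting
$r\to\infty$.

\subsection{Existence of the function $\tau$}

\begin{prop}\label{prop_direct}
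  Let $M$ be an asymptotically harmonic CH-manifold with $K_M\le-a^2<0$. Then
  $E=nh$, and there is a continuous function $\tau$ on $SM$, with
  $0<\tau\le(2a)^{-n}$, such that for all $u\in SM$ and $r>0$
  \begin{equation}\label{eq_equivalent}
    (1-\ex^{-2ar})^n\le\frac{\theta(u,r)}{\tau(u)\ex^{nhr}}\le1 .
  \end{equation}
\end{prop}

\begin{proof}
  As $h$ is constant, (\ref{eq_main}) says that $t\mapsto\ln\theta(u,t)-nht$ is
  nondecreasing and gains at most $\varepsilon(r)$ on $[r,\infty)$. So it has a
  finite limit, which we call $\ln\tau(u)$, and (\ref{eq_equivalent}) holds.
  The convergence being uniform, $\tau$ is continuous. Letting $r\to0$ in
  (\ref{eq_equivalent}) gives $\tau\le(2a)^{-n}$. Finally, integrating over
  $S_xM$ we find $\vol(S_x(r))\sim\ex^{nhr}\int_{S_xM}\tau(u)\,du$; since
  $h\ge0$, this gives $E=nh$.
\end{proof}

\subsection{The converse}

\begin{prop}\label{prop_converse}
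  A CH-manifold with $K_M\le-a^2<0$ which satisfies condition 2 of Theorem
  \ref{thm_main} is asymptotically harmonic, with $h=E/n$.
\end{prop}

\begin{proof}
  Fix $v\in SM$ and $\ell>0$, and apply (\ref{eq_main}) to
  $u_r=\dot\gamma_v(-r)$:
  $$
  0\le\ln\frac{\theta(u_r,r+\ell)}{\theta(u_r,r)}
  -n\int_0^\ell h(\dot\gamma_v(t))\,dt\le\varepsilon(r).
  $$
  As $r\to\infty$ the quotient tends to $\ex^{E\ell}$, because the equivalence
  is uniform and $\tau(u_r)$ cancels. Hence
  $n\int_0^\ell h(\dot\gamma_v(t))\,dt=E\ell$. Dividing by $\ell$ and letting
  $\ell\to0$, we obtain $nh(v)=E$.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Constancy of the function $\tau$}

\begin{thm}\label{thm_constant}
  On every asymptotically harmonic CH-manifold with $K_M\le-a^2<0$, the
  function $\tau$ is constant.
\end{thm}

As in \cite{HKS,CS}, we approximate $\tau$ by a quantity at finite radius,
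which is controlled by $R_M$ and $DR_M$. We first prove the theorem when these
two tensors are bounded, and then show that they always are.

\subsection{Large triangles}

We need two standard properties of the density. For the first one, cf. also
\cite{Besse}, Chapter 6.

\begin{lem}\label{lem_density}
  Let $M$ be a CH-manifold and $r>0$.
  \begin{enumerate}
    \item For all $u\in SM$ we have $\theta(u,r)=\theta(-\dot\gamma_u(r),r)$.
    \item If $R_M$ and $DR_M$ are bounded, then $\theta(\cdot,r)$ is Lipschitz
      on each sphere $S_xM$, with a constant independent of $x$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Take a parallel orthonormal frame $e_0=\dot\gamma_u,e_1,\dots,e_n$ along
  $\gamma_u$, and let $R$ be the symmetric matrix
  $(\langle R_M(e_i,e_0)e_0,e_j\rangle)_{1\le i,j\le n}$. Then
  $\theta(u,r)=\det J(r)$, where $J''+RJ=0$, $J(0)=0$ and $J'(0)=\id$.
  Likewise $\theta(-\dot\gamma_u(r),r)=\det L(0)$, where $L$ solves the same
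  equation with $L(r)=0$ and $L'(r)=-\id$. The matrix $(J')^TL-J^TL'$ has zero
  derivative, so $L(0)=J(r)^T$. This proves the first point.

  Now rotate the initial frame by an angle $s$ in a plane containing $u$, so
  that the geodesic, the frame, $R$ and $J$ depend on $(s,t)$. The bounds below
  hold for $0\le t\le r$ and depend only on $n$, $r$, $\sup|R_M|$ and
  $\sup|DR_M|$. The variation field $Y$ is a Jacobi field with $Y(0)=0$ and
  $|Y'(0)|=1$; by Gronwall's lemma, $Y$ and $J$ are bounded. We have
  $|D_se_i|\le1$ at $t=0$ and $D_tD_se_i=R_M(e_0,Y)e_i$, so the $D_se_i$ are
  bounded, and therefore so is $\partial_sR$. Finally $Z=\partial_sJ$ solves
  $Z''+RZ=-(\partial_sR)J$ with $Z(0)=Z'(0)=0$. Hence $Z$, and with it
  $\partial_s\det J(r)$, is bounded.
\end{proof}

\begin{prop}\label{prop_triangle}
  Let $M$ be an asymptotically harmonic CH-manifold with $K_M\le-a^2<0$. If
  $R_M$ and $DR_M$ are bounded, then $\tau$ is constant.
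\end{prop}

\begin{proof}
  Write $\tau(p,q)$ for the value of $\tau$ on the unit vector at $p$ pointing
  to $q$. By Proposition \ref{prop_direct}, $\theta(\cdot,r)\ex^{-nhr}$
  converges to $\tau$ uniformly on $SM$. So the two points of Lemma
  \ref{lem_density} give, uniformly in $p$, $q$ and $q'$:
  \begin{itemize}
    \item[(A)] $\tau(p,q)-\tau(q,p)\to0$ as $d(p,q)\to\infty$;
    \item[(B)] $\tau(p,q)-\tau(p,q')\to0$ as $\angle_p(q,q')\to0$.
  \end{itemize}
  Let $u,v\in S_xM$ make an angle $\alpha>0$, put $y=\gamma_u(t)$ and
  $z=\gamma_v(t)$, and let $t\to\infty$. All sides of the triangle $(xyz)$ tend
  to infinity, since $d(y,z)\ge2t\sin\frac\alpha2$. Its angles at $y$ and $z$
  tend to $0$. Indeed, the triangle with the same sides in the plane of
  curvature $-a^2$ has angles at least as large (cf. \cite{BH}, Chapter II.1);
  it is isosceles, with apex angle $\bar\alpha\ge\alpha$ and base angle
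  $\bar\beta$ given by $\tan\bar\beta=\cot(\bar\alpha/2)/\cosh(at)$.

  We now go around the triangle, using (A) along the sides and (B) at the
  vertices $y$ and $z$. With $\approx$ denoting equality up to $o(1)$,
  $$
  \tau(u)=\tau(x,y)\approx\tau(y,x)\approx\tau(y,z)\approx\tau(z,y)
  \approx\tau(z,x)\approx\tau(x,z)=\tau(v).
  $$
  So $\tau$ takes a single value $T(x)$ on each $S_xM$. By (A), $T(x)$ is the
  limit of $T(y)$ as $y$ goes to infinity in $M$, and thus does not depend
  on $x$.
\end{proof}

\begin{rem}
  The tensor $R_M$ is bounded for a simple reason (cf. \cite{CS} \S3.2).
  Bochner's formula gives $\Ric_M(\nabla b,\nabla b)=-|\hess b|^2\ge-n^2h^2$
  for every Busemann function $b$, whence $-n^2h^2\le K_M\le0$. So Proposition
  \ref{prop_triangle} already contains the constancy statement of \cite{CS}.
  The next subsection serves only to remove the hypothesis on $DR_M$.
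\end{rem}

\subsection{Bounds on the Riemann tensor}

The argument is modelled on the regularity theory of Einstein metrics in
harmonic coordinates \cite{DK}. We use Busemann functions as coordinates, and
the equations $|\nabla b|=1$ in place of the Einstein equation. Recovering a
metric from such equations is a familiar device in inverse problems (cf.
\cite{KKL}).

We use the interior Schauder estimate in the following form (cf. \cite{GT},
Theorem 6.2 and Problem 6.1). Let $f$ be a smooth solution of
$\sum A^{kl}\partial_k\partial_lf+\sum B^k\partial_kf=F$ on a Euclidean ball,
with $(A^{kl})\ge\frac14\id$, and let $m\ge0$. Then the $C^{m+2,1/2}$ norm of
$f$ on the concentric ball of half the radius is bounded in terms of $m$, the
dimension, the radius, $\sup|f|$ and the $C^{m,1/2}$ norms of $A^{kl}$, $B^k$
and $F$.

\begin{prop}\label{prop_bounded}
  Let $M^{n+1}$ be an asymptotically harmonic CH-manifold. For every $m\ge0$,
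  $|D^mR_M|$ is bounded by a constant depending only on $n$, $h$ and $m$.
\end{prop}

\begin{proof}
  We call {\em uniform} a constant which depends only on $n$, $h$ and the order
  of differentiation. Every Busemann function $b$ satisfies $\Delta b=nh$, so
  it is smooth; being convex, it satisfies $0\le\hess b\le nh\,g$. In
  particular $\langle\nabla b,\nabla\tilde b\rangle$ is $2nh$-Lipschitz for any
  two Busemann functions $b$ and $\tilde b$.

  Fix $x\in M$ and an orthonormal basis $e_0,\dots,e_n$ of $T_xM$. For $i\le j$
  put $u_{ij}=\frac{e_i+e_j}{|e_i+e_j|}$ and $b_{ij}=b_{u_{ij}}$. Let
  $y_k=b_{e_k}$, $y=(y_0,\dots,y_n)$ and
  $g^{kl}=\langle\nabla y_k,\nabla y_l\rangle$.

  \smallskip
  {\em The map $y$ is a chart of uniform size.} The matrix $(g^{kl})$ is the
  identity at $x$, so its eigenvalues lie in $[\frac14,4]$ on a ball
  $B=B_x(\delta)$ of uniform radius. There we have
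  $\frac12|w|\le|dy(w)|\le2|w|$. If $p,q\in\bar B$ are at distance $\ell$,
  Taylor's formula along the segment $pq\subset\bar B$ gives
  $$
  |y(p)-y(q)|\ge\frac\ell2-\frac{nh\sqrt{n+1}}{2}\,\ell^2\ge\frac\ell4,
  $$
  after a uniform reduction of $\delta$. So $y$ is a uniformly bi-Lipschitz
  chart on $B$. As $y(x)=0$ and $|y|\ge\delta/4$ on $\partial B$, its image
  contains the Euclidean ball of radius $\delta/4$ about $0$. In this chart,
  $(g^{kl})$ is the inverse of the matrix $(g_{kl})$ of the metric. Both are
  uniformly bounded and uniformly Lipschitz, hence so are the derivatives
  $\partial_kb=\sum_lg_{kl}\langle\nabla b,\nabla y_l\rangle$ of any Busemann
  function.

  \smallskip
  {\em Two equations.} In any chart,
  $\Delta=\sum g^{kl}\partial_k\partial_l+\sum(\Delta y_k)\partial_k$. So the
  identities $\Delta b_{ij}=nh$ and $|\nabla b_{ij}|^2=1$ read
  \begin{align}
    \sum_{k,l}g^{kl}\,\partial_k\partial_lb_{ij}+nh\sum_k\partial_kb_{ij}&=nh,
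      \label{eq_laplace}\\
    \sum_{k,l}g^{kl}\,\partial_kb_{ij}\,\partial_lb_{ij}&=1 .
      \label{eq_eikonal}
  \end{align}
  Regard (\ref{eq_eikonal}), for $i\le j$, as a square linear system in the
  unknowns $g^{kl}$, $k\le l$. At the origin its matrix depends only on $n$,
  and it is invertible, because a quadratic form which vanishes on all the
  $u_{ij}$ is zero. Its entries are uniformly Lipschitz, so its determinant
  stays uniformly away from $0$ on a ball of uniform radius about the origin.
  We restrict to this ball.

  \smallskip
  {\em Induction.} Suppose that the $g^{kl}$ are uniformly bounded in
  $C^{m,1/2}$ on a ball of uniform radius about the origin, as is the case for
  $m=0$. Since $|b_{ij}|\le\delta$, the Schauder estimate for
  (\ref{eq_laplace}) bounds the $b_{ij}$ uniformly in $C^{m+2,1/2}$ on the ball
  of half the radius. Cramer's rule for (\ref{eq_eikonal}) then bounds the
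  $g^{kl}$ uniformly in $C^{m+1,1/2}$ on that ball. Thus the derivatives of the
  metric of any given order are uniformly bounded at the origin, and so is
  $|D^mR_M|(x)$.
\end{proof}

Theorem \ref{thm_constant} follows from Propositions \ref{prop_triangle} and
\ref{prop_bounded}.

\begin{rem}
  As a consequence, the Margulis function
  $\lim_{r\to\infty}\vol(S_x(r))\ex^{-Er}$ of \cite{CS} \S5.2 is the constant
  $\tau\,\vol(S^n)$. Note also that Proposition \ref{prop_bounded} uses only
  $K_M\le0$. Hence the bounds on $R_M$ and $DR_M$ assumed in \cite{KP} hold on
  every asymptotically harmonic CH-manifold.
\end{rem}

\end{document}
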